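\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\B{{\mathcal{B}}}
\def\R{{\mathbb{R}}}
\def\e{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability in Tingley's problem]{Near-linear stability in Tingley's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tingley's problem, on extending surjective isometries between unit spheres, was recently solved for all Banach spaces.
We prove a stability theorem for it which is sharp up to a factor $\e^{-o(1)}$.
If a mapping between the unit spheres of two arbitrary Banach spaces changes distances by at most $\e$ and has $\e$-dense range, then its radial extension is additive on the unit ball up to an error $C\e\exp(3(\log\log(1/\e))^2)$, where $C$ is a universal constant.
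In particular, stability holds with every H\"older exponent less than $1$.
Already for preduals of von Neumann algebras, no exponent greater than $1$ is possible, and approximate additivity cannot be replaced by closeness to a linear mapping.
\end{abstract}
\maketitle

\section{Introduction}
In 1945, Hyers and Ulam \cite{HU} asked whether a surjection between Banach spaces which preserves distances up to a fixed error must be close to an isometry.
Gevirtz \cite{Ge} proved that it must, and Omladi\v{c} and \v{S}emrl \cite{OS} found the best constant.
Their arguments use arbitrarily distant points, and on bounded sets the conclusion changes.
Kalton and Ostrovskii \cite{KO} showed that non-isomorphic spaces may have almost isometric unit balls.
They also showed, without a rate, that an approximate isometry between unit balls gives rise to an approximately additive mapping.\smallskip

We study the same question for spheres.
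Throughout, Banach spaces are real and nonzero, and complex spaces are regarded as real ones.
We write $S(X)$ for the unit sphere of $X$ and $\B_X$ for its closed unit ball.
For $\e>0$, we call a mapping $T\colon S(X)\to S(Y)$ an \emph{$\e$-isometry} if
\[
\bigl|\,\|Tx-Tx'\|-\|x-x'\|\,\bigr|\le\e\qquad(x,x'\in S(X))
\]
and for each $y\in S(Y)$ there is $x\in S(X)$ with $\|Tx-y\|\le\e$.
Neither continuity nor injectivity is assumed.
We use the same letter for the \emph{radial extension}, given by $T(rx)=rTx$ for $r\ge0$ and $x\in S(X)$, and we put
\[
\mu(T):=\sup\{\|T(x+y)-Tx-Ty\| \mid x,y\in\B_X\}.
\]

\begin{problem}\label{problem-main}
How large can $\mu(T)$ be for an $\e$-isometry $T\colon S(X)\to S(Y)$?
\end{problem}

\emph{Tingley's problem} \cite{Ti} is the limiting case: it asks whether $\mu(T)=0$ for every surjective isometry $T$.
Fern\'andez-Polo and Peralta \cite{FP} solved it for von Neumann algebras.
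Mori \cite{Mo} solved it for their preduals, and for the self-adjoint parts of the algebras and of the preduals.
Later solutions cover unital C$^*$-algebras with an arbitrary target \cite{MO}, two-dimensional spaces \cite{Ba} and noncommutative $L^p$-spaces \cite{HZ}.
In September 2026, OpenAI \cite{OA} gave an affirmative answer for all Banach spaces.

By taking ultraproducts, one deduces from \cite{OA} that $\mu(T)\to0$ as $\e\to0$, but this gives no rate.
The proof in \cite{OA} does not give one either, since it applies a fixed point theorem to a convex set built from exact equalities in the triangle inequality.
We know of no earlier rate in Problem \ref{problem-main}, for general Banach spaces or for preduals of von Neumann algebras.\smallskip

Our main result, Theorem \ref{thm-main}, is that for all Banach spaces $X,Y$ and all $0<\e\le1/16$,
\begin{equation}\label{eq-omega}
\mu(T)\le C\,\omega(\e),\qquad\text{where}\quad
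\omega(\e):=\e\exp\bigl(3(\log\log(1/\e))^2\bigr)=\e^{1-o(1)}
\end{equation}
and $C$ is a universal constant.
There are examples with $\mu(T)\ge\e/3$, so this determines the exponent in Problem \ref{problem-main}.
We do not prove the linear bound $C\e$.
Letting $\e\to0$ in \eqref{eq-omega} gives back the extension theorems quoted above.
This is not a new proof of them, because the theorem of \cite{OA} is one of our tools.

In Section \ref{prelim}, we state that theorem and prove two geometric lemmas.

In Section \ref{odd}, we show that an $\e$-isometry preserves antipodal points up to $C\e$. This allows us to assume that $T$ is odd.

In Section \ref{regular}, we show that $\|T(x+k)-Tx-Tk\|\le C(\|k\|\mu(T)+\omega(\e))$ on the unit ball. This estimate is what permits us to divide by $\mu(T)$ and pass to a limit.

In Section \ref{infinitesimal}, we solve the resulting infinitesimal version of Tingley's problem. After subtracting an averaged derivative, we integrate an infinitesimal isometry to a group of exact isometries of the unit sphere of the bidual.

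In Section \ref{stability}, we prove \eqref{eq-omega}, draw some consequences, and give an example on the predual of $\ell^\infty$ which limits possible improvements.

In Section \ref{problems}, we state what remains open.

\section{Approximate isometries and the geometry of the unit sphere}\label{prelim}
The letter $C$ denotes a universal constant which may change from line to line, and $O(A)$ denotes a number or a vector of norm at most $CA$.
A subscript, as in $C_\kappa$ or $O_\kappa$, indicates dependence on a parameter.

\begin{theorem}[OpenAI \cite{OA}]\label{thm-OA}
Let $X$ and $Y$ be Banach spaces and $T\colon S(X)\to S(Y)$ a surjective isometry. Then the radial extension of $T$ is a real linear surjective isometry.
\end{theorem}

The next argument is the one used for balls in \cite[Lemma 3.4]{KO}. Square brackets denote classes in an ultraproduct.

\begin{lemma}\label{lem-qual}
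Let $T_j\colon S(X_j)\to S(Y_j)$ be $\e_j$-isometries with $\e_j\to0$.
For every free ultrafilter on $\mathbb N$, the mapping $[x_j]\mapsto[T_jx_j]$ is a linear surjective isometry between the ultraproducts of $(X_j)$ and $(Y_j)$.
In particular, $\mu(T_j)\to0$.
\end{lemma}
\begin{proof}
Unit vectors of an ultraproduct have representatives consisting of unit vectors.
So the formula defines a surjective isometry between the spheres, together with its radial extension, and Theorem \ref{thm-OA} applies.
Additivity of this extension means that $\mu(T_j)\to0$ along the ultrafilter, which was arbitrary.
\end{proof}

Let $T$ be an $\e$-isometry. Then $\|Tx\|=\|x\|$ for $x\in X$, and
\begin{equation}\label{eq-onto}
\text{for each $y\in Y$ there is $x\in X$ with $\|x\|=\|y\|$ and $\|Tx-y\|\le\e\|y\|$.}
\end{equation}
For $x,x'\in X$ put $r=\min(\|x\|,\|x'\|)$. Shrinking the longer vector to length $r$, we see that
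\begin{equation}\label{eq-lip}
\|Tx-Tx'\|\le3\|x-x'\|+\e r,\qquad \|x-x'\|\le3\|Tx-Tx'\|+\e r.
\end{equation}

\begin{lemma}\label{lem-ray}
Let $0<\kappa\le1$ and $z,p\in X$. Suppose $\|z\|\le1-\kappa$ and $\tau:=|\,\|p\|-1|\le\kappa/2$.
Then $p+s(p-z)\in S(X)$ for some $s$ with $|s|\le2\tau/\kappa$, where $s\ge0$ if $\|p\|\le1$ and $s<0$ otherwise.
\end{lemma}
\begin{proof}
If $\|p\|=1-\tau$, then $\|p+s(p-z)\|\ge1-\tau+s\kappa/2$ for $s\ge0$.
If $\|p\|=1+\tau$, then $\|p-s(p-z)\|\le1+\tau-s\kappa$ for $0\le s\le1$.
Apply the intermediate value theorem.
\end{proof}

The second lemma says that any displacement $e$ of a point $y$ of the sphere changes its distance to a suitable point $q$, and that this persists when $q$ is moved a little.

\begin{lemma}\label{lem-view}
Let $y\in S(X)$ and $e\in X$. There are $q\in S(X)$ and $\sigma\in\{1,-1\}$ such that $\|q+y\|\le15/8$ and
\[
\|u+\sigma e\|\ge\|u\|+\|e\|/64\qquad\text{whenever}\quad\|u-(q-y)\|\le1/32.
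\]
\end{lemma}
\begin{proof}
If $e=0$, take $q=-y$. Otherwise put $v=e/\|e\|$ and $\varphi(u)=\|u\|-\dist(u,\R v)$.
We claim that $\varphi(w-y)\ge1/8$ for some $w$ with $\|w\|\le7/8$.
If $w=-\frac78v$ fails, then $\|y+\frac78v\|<9/8$.
In that case $w=\frac79(y+\frac78v)$ has norm at most $7/8$, and
$\varphi(w-y)=\varphi(\frac{49}{72}v-\frac29y)\ge\frac{49}{72}-\frac49>\frac18$.

Let $q$ be the point at which the ray from $y$ through $w$ leaves $\B_X$.
Convexity gives $\|(q+y)/2\|\le15/16$, and homogeneity gives $\varphi(q-y)\ge1/8$.
Choose $s$ with $\|q-y-sv\|=\dist(q-y,\R v)$. Then $0<|s|\le4$.
If $\|u-(q-y)\|\le1/32$, we have $\|u\|-\|u-sv\|\ge1/16$.
Since $r\mapsto\|u+rv\|$ is convex, the conclusion holds with $\sigma=s/|s|$.
\end{proof}

\section{Antipodal points}\label{odd}
Tingley \cite{Ti} proved that isometries between finite-dimensional spheres preserve antipodal points. For this property we obtain a linear estimate.

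\begin{proposition}\label{prop-odd}
Every $\e$-isometry $T\colon S(X)\to S(Y)$ satisfies $\|T(-x)+Tx\|\le C\e$ for all $x\in S(X)$.
\end{proposition}
\begin{proof}
For $x\in S(X)$ choose $Rx\in S(X)$ with $\|TRx+Tx\|\le\e$.
Then $R$ changes distances by at most $4\e$, and $\|R^2x-x\|\le3\e$.
Put $g(x)=R(-x)$ and $\Delta=\sup_x\|gx-x\|$.
The numbers $\|gx-x\|$ and $\|T(-x)+Tx\|$ differ by at most $2\e$.
Hence $\Delta\le\mu(T)+2\e$, and it suffices to show $\Delta\le C\e$.

Let $\bar g(x)=-g(-x)$. Since $g\bar g=R^2$, induction gives $\|g^n\bar g^nx-x\|\le7n\e$.
Also $g^n$ changes distances by at most $4n\e$, so it is a $7n\e$-isometry.
From $\|g^nx-\bar g^nx\|=\|g^n(x)+g^n(-x)\|\le\mu(g^n)$ we obtain
\begin{equation}\label{eq-small}
\|g^{2n}x-x\|\le\mu(g^n)+11n\e\qquad(x\in S(X)).
\end{equation}

Next fix $y\in S(X)$ such that $e=gy-y$ has norm at least $\Delta/2$.
Take $q,\sigma$ from Lemma \ref{lem-view} and put $q_i=g^iq$.
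Suppose $(2n+1)\Delta\le1/32$ and $0\le i<2n$.
Apply the lemma to $u=q_{i+1}-gy$ if $\sigma=1$, and to $u=q_{i+1}-y$ if $\sigma=-1$. In both cases,
\[
\sigma\bigl(\|q_{i+1}-y\|-\|q_{i+1}-gy\|\bigr)\ge\Delta/128.
\]
Now $\|q_{i+1}-gy\|$ differs from $\|q_i-y\|$ by at most $4\e$. Summing over $i$, we get
\begin{equation}\label{eq-large}
\|g^{2n}q-q\|\ge2n(\Delta/128-4\e).
\end{equation}

Suppose that $\Delta/\e\to\infty$ along a sequence of spaces and mappings.
Then $\e\to0$, and $\Delta\to0$ by Lemma \ref{lem-qual}.
Take $n=\lfloor1/(100\Delta)\rfloor$, so that $n\e\to0$.
By Lemma \ref{lem-qual} applied to the mappings $g^n$, the right side of \eqref{eq-small} tends to $0$.
The right side of \eqref{eq-large} tends to $1/6400$, which is a contradiction.
\end{proof}

\section{Regularity of the radial extension}\label{regular}
In this section $T$ is an odd $\e$-isometry, so $T(rx)=rTx$ for every real $r$.
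We write $\mu=\mu(T)$ and assume
\begin{equation}\label{eq-standing}
0<\e\le\mu\le c_0,
\end{equation}
where $c_0$ is a sufficiently small universal constant.
Put $d(x,k)=\|Tx-Tk\|-\|x-k\|$, which is the defect considered in \cite{OA}. For $t\ge0$ define
\[
\begin{split}
m(t)&:=\sup\{d(x,k)\mid\|x\|\le1,\ \|k\|\le t\},\\
\Omega(t)&:=\sup\{\|T(x+k)-Tx-Tk\|\mid\|x\|\le1,\ \|k\|\le t\}.
\end{split}
\]
These functions are nondecreasing, with $0\le m\le\Omega$ and $\Omega(1)=\mu$.
We have $m(t)\le2t$, and $\Omega(t)\le4t+\e$ by \eqref{eq-lip}.

We use the following consequences of homogeneity without further comment.
Let $r\ge1$. Allowing $\|x\|\le r$ and $\|k\|\le rt$ multiplies each supremum by $r$.
In particular, $m(rt)\le rm(t)$ and $\Omega(rt)\le r\Omega(t)$.
Thus $t\mu\le\Omega(t)$ and $t\Omega(t)\le\Omega(t^2)$ for $t\le1$.

We first bound $\Omega$ in terms of the scalar quantity $m$.

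\begin{lemma}\label{lem-vector}
For every $t>0$ we have $\Omega(t)\le C(m(t)+t\mu+\e)$.
\end{lemma}
\begin{proof}
Let $x_1,x_2\in S(X)$, and suppose that $h=x_2-x_1$ has norm at most $t$.
Put $y_i=Tx_i$ and $e=y_2-y_1-Th$. We first show
\begin{equation}\label{eq-chord}
\|e\|\le C(m(t)+t\mu+\e).
\end{equation}
Since $\|e\|\le\mu$, we may assume $t\le1/1000$.
Apply Lemma \ref{lem-view} in $Y$ to $y:=y_1$ and $e$, and call the resulting point $q_0$.
Interchanging $x_1$ and $x_2$ changes the sign of $e$.
So, keeping $y$ and $q_0$ fixed, we may assume $\sigma=1$. In any case $\|y_i-y\|\le t+\e$ for $i=1,2$.

Define $\Phi(q)=\|q-y_2\|-\|q-y_1\|$ for $q\in Y$, and note that $|\Phi|\le t+\e$.
We claim that for each $q\in S(Y)$ with $\|q-q_0\|\le1/64$ there is $q^+\in S(Y)$ such that
\begin{equation}\label{eq-descent}
\|q^+-q\|\le C_1\mu,\qquad\Phi(q^+)\le\Phi(q)-\|e\|/64+2m(t)+4\e,
\end{equation}
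where $C_1$ is universal.

Choose $p\in S(X)$ with $\|Tp-q\|\le\e$, and put $u=p-x_1$.
Then $\|u-h\|-\|u\|\le\Phi(q)+4\e$ and $\|Tu-(q-y_1)\|\le\mu+\e$.
In particular, $\|Tu-(q_0-y)\|\le1/32$.
The point $q'=y_1+Tu+e$ satisfies $\|q'-q\|\le3\mu$ and
\[
\Phi(q')=\|Tu-Th\|-\|Tu+e\|\le\|u-h\|+2m(t)-\|u\|-\|e\|/64.
\]
We now move $q'$ to the sphere.
If $\|q'\|\le1$, we move it straight away from $y_1$. If $\|q'\|>1$, we move it straight towards $y_2$.
By the triangle inequality, neither motion increases $\Phi$.
Both midpoints $(y_i+q')/2$ have norm at most $31/32$, so by Lemma \ref{lem-ray} we reach $S(Y)$ after a distance $O(\mu)$.
This proves \eqref{eq-descent}.

Starting at $q_0$, we can apply \eqref{eq-descent} successively $n=\lfloor1/(64C_1\mu)\rfloor$ times. Hence
\[
n\bigl(\|e\|/64-2m(t)-4\e\bigr)\le2(t+\e).
\]
Since $1/n=O(\mu)$ by \eqref{eq-standing}, we obtain \eqref{eq-chord}.\smallskip

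Now let $\|x\|\le1$ and $\|k\|\le t$.
We may assume that $r=\|x\|$ and $r'=\|x+k\|$ are nonzero, since otherwise $T(x+k)=Tx+Tk$.
Take $x_1=x/r$ and $x_2=(x+k)/r'$, and define $h,e$ as before.
Then $\|h\|\le2t/r$, $|r'-r|\le t$ and $k=(r'-r)x_2+rh$. Therefore
\[
T(x+k)-Tx=(r'-r)Tx_2+rTh+re=Tk+O(t\mu)+re.
\]
By \eqref{eq-chord} with $2t/r$ in place of $t$, we have $r\|e\|\le C(m(t)+t\mu+\e)$.
\end{proof}

\begin{lemma}\label{lem-perturb}\leavevmode
\begin{enumerate}[$(a)$]
\item Let $0<\kappa\le1$ and $x,y\in S(X)$ with $\|x+y\|\le2-\kappa$. For every $k\in\B_X$,
\[
\|Tx-Ty+Tk\|=\|x-y+k\|+O_\kappa(\Omega(\|k\|)+\e).
\]
\item Let $u,v\in X$ have norms in $[1/2,2]$, and suppose $\|u-v\|\le\rho\le1/4$. Then
\[
\|Tu+Tv\|=\|u+v\|+O(\Omega(\rho^2)+\e).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ The two norms differ by at most $3\mu$, which settles the case $\|k\|>\kappa/4$.
Suppose $\|k\|\le\kappa/4$, and apply Lemma \ref{lem-ray} with $z=(x+y)/2$ to the points $x+k/2$ and $y-k/2$.
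We obtain unit vectors $x'=x+k_1$ and $y'=y+k_2$ with
\[
x'-y'=\lambda(x-y+k),\qquad|\lambda-1|\le2\|k\|/\kappa\le1/2,\qquad k_1,k_2=O_\kappa(\|k\|).
\]
Since $k_1-k_2=(\lambda-1)(x-y)+\lambda k$, we have
\[
Tk_1-Tk_2=(\lambda-1)(Tx-Ty)+\lambda Tk+O_\kappa(\mu\|k\|).
\]
It follows that $Tx'-Ty'=\lambda(Tx-Ty+Tk)+O_\kappa(\Omega(\|k\|))$.
The norm of the left side is $\lambda\|x-y+k\|+O(\e)$.\smallskip

\noindent
$(b)$ Write $u=\alpha x$ and $v=\beta y$ with $x,y\in S(X)$ and $\alpha,\beta>0$.
Put $\gamma=(\alpha-\beta)/(\alpha+\beta)$ and $k=\gamma(x-y)$.
Then $|\gamma|\le\rho$, $\|x-y\|\le4\rho$ and
\[
u+v=\tfrac{\alpha+\beta}2(x+y+k),\qquad
Tu+Tv=\tfrac{\alpha+\beta}2\bigl(Tx+Ty+\gamma(Tx-Ty)\bigr).
\]
Here $\gamma(Tx-Ty)=Tk+O(\rho\,\Omega(\rho))$ and $\|k\|\le4\rho^2$.
Apply $(a)$ to $x$ and $-y$ with $\kappa=1$.
\end{proof}

The next lemma is the main step. It says that a defect at scale $t$ forces almost twice that defect at scale $2t$.
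We alternate the point reflections about $a$ in $X$ and about $Ta$ in $Y$, as in the reflection proof of the Mazur--Ulam theorem (see \cite{Va}).
This iteration is a relative of the return map of \cite{OA}, but we do not look for a fixed point of it.

\begin{lemma}\label{lem-double}
There is a universal $t_0>0$ such that, if $\e\le t\le t_0$, $z\in S(X)$ and $\|a\|\le t$, then
\[
2d(z,a)\le m(2t)+Ct^{1/4}\Omega(t)+C\log(1/t)\bigl(\Omega(t^{3/2})+\e\bigr).
\]
\end{lemma}
\begin{proof}
Put $\rho=t^{3/4}$, $\eta=\Omega(\rho^2)+\e$ and $J(x)=T(x+2a)-Tx-2Ta$.
Let $x_0=z-2a$, and let $x_{n+1}$ be given by \eqref{eq-onto} for the vector $T(x_n+2a)-2Ta$.
As long as $\|x_n\|\le2$, we have
\begin{equation}\label{eq-step}
Tx_{n+1}-Tx_n=J(x_n)+O(\e).
\end{equation}
By \eqref{eq-lip}, this gives $\|x_{n+1}-x_n\|\le s:=C_2(\Omega(t)+\e)$ with a universal $C_2$.
Since $s=O(t)$, we have $s\le\rho$ if $t_0$ is small.
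Let $N$ be the largest power of $2$ with $Ns\le\rho$.
By induction, $x_n$ and $x_n+2a$ lie within $2\rho$ of $z$ for all $n\le N$. Define
\[
u_n=x_n+a,\qquad v_n=T(u_n+a)-Ta,\qquad A_n=\frac{\|u_n\|-\|u_0\|}{n}\quad(n\ge1).
\]
We estimate $A_N$ from both sides.\smallskip

For the upper bound, note that for $n<N$,
\[
\|x_{n+1}\|-\|x_n\|=d(x_n+2a,2a)\le(1+2\rho)m(2t).
\]
Since $\|u_n-x_n\|\le t$ and $1/N\le2s/\rho$, it follows that
\begin{equation}\label{eq-upper}
A_N\le(1+2\rho)m(2t)+2t/N\le m(2t)+Ct^{1/4}(\Omega(t)+\e).
\end{equation}

For the lower bound, we have $T(u_{j+1}-a)+Ta=v_j+O(\e)$ by construction.
Lemma \ref{lem-perturb}$(b)$, applied to $u_i+a$ and $u_{j+1}-a$, therefore gives
\begin{equation}\label{eq-sym}
\|u_i+u_{j+1}\|=\|v_i+v_j\|+O(\eta)\qquad(0\le i,j<N).
\end{equation}
Take $i=j=0$. As $\|v_0\|=\|u_0\|+d(z,a)$, the triangle inequality yields
\begin{equation}\label{eq-first}
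A_1\ge2d(z,a)-C\eta.
\end{equation}
The norm on the right of \eqref{eq-sym} is symmetric in $i$ and $j$, so $\|u_i+u_{j+1}\|=\|u_{i+1}+u_j\|+O(\eta)$.
Using this $n$ times, we get $2\|u_n\|\le\|u_0+u_{2n}\|+Cn\eta$. Hence
\begin{equation}\label{eq-dyadic}
A_{2n}\ge A_n-C\eta\qquad(2n\le N).
\end{equation}

We want to use \eqref{eq-dyadic} only $O(\log(1/t))$ times, so we treat the beginning of the orbit separately.
Let $n_0$ be the largest power of $2$ with $n_0s\le\rho^2$, or $n_0=1$ if $s>\rho^2$. We claim that
\begin{equation}\label{eq-block}
A_{n_0}\ge A_1-C\eta.
\end{equation}
We may assume $n_0>1$. Let $n<n_0$ and $k_n=x_{n+1}-x_n$.
Since $\|x_n-x_0\|\le\rho^2$, both $T(x_n+2a)-T(x_0+2a)$ and $Tx_n-Tx_0$ are equal to $T(x_n-x_0)+O(\eta)$.
Thus $J(x_n)=J(x_0)+O(\eta)$.
Since $\|k_n\|\le\rho^2$, formula \eqref{eq-step} gives $Tk_n=J(x_0)+O(\eta)$, and then \eqref{eq-lip} gives $k_n=k_0+O(\eta)$.
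Consequently $u_{n_0}=u_0+n_0k_0+O(n_0\eta)$.
By convexity, $\|u_0+n_0k_0\|-\|u_0\|\ge n_0A_1$, and \eqref{eq-block} follows.

Finally, $1\le N/n_0\le2/\rho$. So \eqref{eq-first}, \eqref{eq-dyadic} and \eqref{eq-block} give
$A_N\ge2d(z,a)-C\log(1/t)\eta$. Compare this with \eqref{eq-upper}.
\end{proof}

We combine the lemmas by testing $d$ against a suitable weight.

\begin{proposition}\label{prop-regular}
Under the assumption \eqref{eq-standing}, we have $\Omega(t)\le C(t\mu+\omega(\e))$ for every $t>0$.
\end{proposition}
\begin{proof}
Write $\ell(t)=\log\log(1/t)$.
Fix $t_1<1/16$ such that $4\ell(t)/\log(1/t)\le1/2$ on $(0,t_1]$, and put
\[
\psi(t)=\exp\bigl(-2\ell(\min(t,t_1))^2\bigr).
\]
Then $\psi\le1$, $\psi$ is nondecreasing, and $\psi(t)/\sqrt t$ is nonincreasing.
We may assume $c_0,t_0\le t_1$. Define
\[
w(t)=\mu t\bigl(2-\min(t,1)^{1/8}\bigr)+\omega(\e)\psi(t).
\]
The function $w$ is nondecreasing, $w(t)/t$ is nonincreasing, and $w(t)\ge\mu t$.

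Let $L$ be the least number $\ge1$ such that $d(z,a)\le Lw(\|a\|)$ for all $z\in S(X)$ and $a\ne0$.
It is finite because $d(z,a)\le2\|a\|$.
By homogeneity and Lemma \ref{lem-vector},
\begin{equation}\label{eq-L}
m(t)\le Lw(t),\qquad\Omega(t)\le C(Lw(t)+\e).
\end{equation}
So it suffices to show $L\le C$. Let $z\in S(X)$ and $t=\|a\|>0$.

If $t\ge t_0$, then $d(z,a)\le\mu\max(1,t)\le w(t)/t_0$.

If $t\le\e$, then $d(z,a)\le2t\le2\e\psi(t)/\psi(\e)\le2w(t)$.

If $\e\le t\le t_0$, then Lemma \ref{lem-double} and \eqref{eq-L} give
\begin{equation}\label{eq-rec}
2d(z,a)\le Lw(2t)+CL\bigl[t^{1/4}w(t)+\log(1/t)\bigl(w(t^{3/2})+\e\bigr)\bigr].
\end{equation}
Put $G(t)=\mu t^{9/8}+\omega(\e)\psi(t)$. We have
\[
2w(t)-w(2t)\ge2(2^{1/8}-1)\mu t^{9/8}+(2-\sqrt2)\,\omega(\e)\psi(t)\ge G(t)/6.
\]
On the other hand, the bracket in \eqref{eq-rec} is $o(G(t))$ as $t\to0$, uniformly in $\mu$ and in $\e\le t$.
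This is clear for $t^{1/4}w(t)$ and for the term of order $\mu t^{3/2}\log(1/t)$.
For the other two terms, it follows from $4\log(3/2)>1$ and the inequalities
\[
\frac{\psi(t^{3/2})}{\psi(t)}\le(\log(1/t))^{-4\log(3/2)},\qquad
\omega(\e)\psi(t)\ge\omega(\e)\psi(\e)\ge\e\exp(\ell(t)^2).
\]
After decreasing the universal constant $t_0$, we therefore have
\[
d(z,a)\le L\bigl(w(t)-G(t)/20\bigr)\le(1-\e^{1/8}/40)\,Lw(t).
\]

The three cases show that $L\le\max\{1/t_0,\,2,\,(1-\e^{1/8}/40)L\}$. Hence $L\le1/t_0$.
\end{proof}

\section{Infinitesimal isometries of the unit sphere}\label{infinitesimal}
This section treats the linearized problem.
Averaging derivatives and passing to the bidual are standard devices in the theory of Lipschitz mappings; see \cite[Chapter 7]{BL}.
We say that a functional $f$ \emph{norms} a vector $w$ if $\|f\|=1$ and $f(w)=\|w\|$.
We need two classical results about a Banach space $Z$.

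The first is the Bishop--Phelps--Bollob\'as theorem \cite{Bo}.
Given $w\in S(Z)$ and $f\in S(Z^*)$, there are $w'\in S(Z)$ and a functional $f'$ norming $w'$ such that
$\|w-w'\|+\|f-f'\|\le C\sqrt{1-f(w)}$.

The second is the principle of local reflexivity \cite{JRZ}.
Let $E\subset Z^{**}$ and $F\subset Z^*$ be finite-dimensional subspaces, and let $\delta>0$.
Then there is a linear mapping $\pi\colon E\to Z$ which fixes $E\cap Z$ pointwise and satisfies
$|\,\|\pi x\|-\|x\|\,|\le\delta\|x\|$ and $f(\pi x)=\langle x,f\rangle$ for $x\in E$, $f\in F$.

\begin{proposition}\label{prop-inf}
Let $Z$ be a Banach space, and let $V\colon Z\to Z$ satisfy $V(rx)=rVx$ for all $r\in\R$.
Put $D(x,y)=Vx-Vy-V(x-y)$, and assume the following.
\begin{enumerate}[$(a)$]
\item There is $K$ such that $\|D(x,y)\|\le K\|x-y\|$ for all $x,y\in Z$.
\item For each $0<\kappa\le1$ there is $K_\kappa$ such that
\[
\|x-y+sD(x,y)\|\le\|x-y\|+K_\kappa s^2
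\]
whenever $x,y\in S(Z)$, $\|x+y\|<2-\kappa$ and $|s|\le1$.
\end{enumerate}
Then $V$ is linear.
\end{proposition}
\begin{proof}
\emph{Step 1: subtracting a linear mapping.}
Let $E\ne\{0\}$ be a finite-dimensional subspace of $Z$.
Expanding in a basis and using $(a)$, we see that $V$ is bounded on $\B_E$. By $(a)$ again, it is Lipschitz on $E$.
By Rademacher's theorem, the formula
\[
\langle B_Ew,f\rangle=\frac1{\operatorname{vol}(\B_E)}\int_{\B_E}\partial_w(f\circ V)\qquad(w\in E,\ f\in Z^*)
\]
defines a linear mapping $B_E\colon E\to Z^{**}$.

Let $w\in S(E)$. Each line in $E$ which is parallel to $w$ and meets the open unit ball cuts $S(E)$ in two points $x,y$, with $x-y=\|x-y\|w$ and $\|x+y\|<2$.
Integrating over these lines with Fubini's theorem, we obtain
\[
\langle B_Ew-Vw,f\rangle=\frac{\int f(D(x,y))}{\int\|x-y\|}.
\]
By $(a)$, it follows that $\|B_Ew-Vw\|\le K$.
If $f$ norms $w$, then $(b)$, used with both signs of $s$, shows that $f(D(x,y))=0$ for each of these lines.
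Hence $\langle B_Ew-Vw,f\rangle=0$ for such $f$.

Let $Bw$ be the weak$^*$ limit of $B_Ew$ along an ultrafilter which refines the inclusion order on the subspaces $E$.
Then $B\colon Z\to Z^{**}$ is linear. Put $U=V-B$.
This mapping is homogeneous and satisfies $\|Uw\|\le K\|w\|$.
Since
\begin{equation}\label{eq-split}
Ux-Uy=D(x,y)+U(x-y),
\end{equation}
it is $2K$-Lipschitz. Moreover, $\langle Uw,f\rangle=0$ whenever $f\in Z^*$ norms $w$.

The Bishop--Phelps--Bollob\'as theorem now gives $|\langle Uw,f\rangle|\le CK\sqrt{1-f(w)}$ for all $w\in S(Z)$ and $f\in S(Z^*)$.
Taking the supremum of $f(w)+s\langle Uw,f\rangle$ over $f$, we find $\|w+sUw\|\le1+CK^2s^2$.
Combine this with $(b)$, using \eqref{eq-split} and convexity of the norm. We get constants $K'_\kappa$ such that
\begin{equation}\label{eq-killing}
\|x-y+s(Ux-Uy)\|\le\|x-y\|+K'_\kappa s^2
\end{equation}
for $x,y\in S(Z)$ with $\|x+y\|<2-\kappa$ and $|s|\le1/2$.\smallskip

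\emph{Step 2: extension to the bidual.}
Let $\pi_i$ be the local reflexivity mappings, indexed by the directed set of triples $i=(E,F,\delta)$.
For $x\in Z^{**}$, let $Wx$ be the weak$^*$ limit of $U\pi_ix$ along an ultrafilter which refines this order.
Then $W\colon Z^{**}\to Z^{**}$ is homogeneous, is $2K$-Lipschitz, and extends $U$.

For $x,y\in S(Z^{**})$, put $x_i=\pi_ix/\|\pi_ix\|$ and $y_i=\pi_iy/\|\pi_iy\|$.
Then $x_i,y_i,Ux_i,Uy_i$ tend weak$^*$ to $x,y,Wx,Wy$, and $\|x_i\pm y_i\|\to\|x\pm y\|$.
Since the norm is weak$^*$ lower semicontinuous, \eqref{eq-killing} holds for $W$ on $S(Z^{**})$.\smallskip

\emph{Step 3: chords contained in the sphere.}
We show that for any distinct $x,y\in S(Z^{**})$, some functional in $Z^{***}$ norms $x-y$ and vanishes at $Wx-Wy$.
If $\|x+y\|<2$, then by Step 2 \emph{every} functional norming $x-y$ vanishes there.

Suppose $\|x+y\|=2$.
The line through $x$ and $y$ meets the closed unit ball in a segment $[p,q]$, and this segment lies in the sphere.
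For small $\delta>0$ put $h_\delta=(1-\delta)q-p$, and choose $f_\delta$ norming $h_\delta$.
Let $z=(1-\theta)p+\theta q$ with $0\le\theta<1$.
For $0<\lambda\le1-\theta$ we have $\|z+\lambda h_\delta\|\le1-\lambda\delta$.
So the ray from $z$ in the direction $h_\delta$ passes through the open ball, and leaves it at a point $z_\delta=z+\lambda_\delta h_\delta$ with $\lambda_\delta>1-\theta$.
By the first case, $f_\delta(Wz_\delta-Wz)=0$.

As $\delta\to0$, the numbers $\lambda_\delta$ stay bounded.
Every cluster value $\lambda$ satisfies $\lambda\ge1-\theta$ and $z+\lambda(q-p)\in[p,q]$, so $z_\delta\to q$ in norm.
Thus a weak$^*$ cluster point $f$ of $(f_\delta)$ norms $q-p$ and satisfies $f(Wz)=f(Wq)$ for all $z\in[p,q]$.
One of $\pm f$ is the required functional.

We conclude that
\begin{equation}\label{eq-tangent}
\|x-y+s(Wx-Wy)\|\ge\|x-y\|\qquad(x,y\in S(Z^{**}),\ s\in\R).
\end{equation}
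Taking $y=-x$ and using homogeneity, we also get $\|x+sWx\|\ge\|x\|$ for all $x\in Z^{**}$.\smallskip

\emph{Step 4: integration.}
The Lipschitz vector field $W$ generates a one-parameter group $(\Psi_t)_{t\in\R}$ of homogeneous bijections of $Z^{**}$.
Suppose that a $C^1$ curve $\gamma$ satisfies $\|\gamma(t)+s\gamma'(t)\|\ge\|\gamma(t)\|$ for all $s,t$.
Then the locally Lipschitz function $\|\gamma(\cdot)\|$ has derivative zero wherever it is differentiable, so it is constant.
Applied to $\gamma(t)=\Psi_tx$, this shows that $\Psi_t$ maps $S(Z^{**})$ onto itself.
Applied next to $\gamma(t)=\Psi_tx-\Psi_ty$ with \eqref{eq-tangent}, it shows that $\Psi_t$ is isometric on $S(Z^{**})$.

By Theorem \ref{thm-OA}, each $\Psi_t$ is linear.
Hence so is $W$, since $Wx=\lim_{t\to0}(\Psi_tx-x)/t$. Therefore $V=W|_Z+B$ is linear.
\end{proof}

\section{Stability in Tingley's problem}\label{stability}
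We come to the main theorem.

\begin{theorem}\label{thm-main}
There is a universal constant $C$ with the following property.
Let $X$ and $Y$ be Banach spaces, $0<\e\le1/16$, and $T\colon S(X)\to S(Y)$ an $\e$-isometry.
Then the radial extension of $T$ satisfies
\[
\|T(x+y)-Tx-Ty\|\le C\e\exp\bigl(3(\log\log(1/\e))^2\bigr)\max(\|x\|,\|y\|)
\]
for all $x,y\in X$. In particular, $\mu(T)\le C_\beta\,\e^\beta$ for every $0<\beta<1$.
\end{theorem}
\begin{proof}
We have to show $\mu(T)\le C\omega(\e)$.
Choose one point from each antipodal pair in $S(X)$, keep $T$ at these points, and extend it to an odd mapping $T_0$.
By Proposition \ref{prop-odd}, $T_0$ is a $C_3\e$-isometry for a universal $C_3\ge1$, and $\mu(T)\le\mu(T_0)+C\e$.
If $C_3\e>1/16$, the theorem follows from $\mu(T)\le4$.
Otherwise $\omega(C_3\e)\le C_3\omega(\e)$. So it is enough to consider odd mappings.

Suppose that there are odd $\e_j$-isometries $T_j\colon S(X_j)\to S(Y_j)$ for which $\mu_j:=\mu(T_j)$ satisfies $\mu_j/\omega(\e_j)\to\infty$.
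Then $\e_j\to0$, and $\mu_j\to0$ by Lemma \ref{lem-qual}.
So we may assume \eqref{eq-standing} for every $j$. By Proposition \ref{prop-regular}, the corresponding functions $\Omega_j$ satisfy
\begin{equation}\label{eq-limit}
\Omega_j(t)+\e_j\le C\mu_j(t+\delta_j)\quad(t>0),\qquad\text{where }\delta_j:=\omega(\e_j)/\mu_j\to0.
\end{equation}
Let $Z$ be the ultraproduct of $(X_j)$ along a free ultrafilter.
We identify it with the ultraproduct of $(Y_j)$ by Lemma \ref{lem-qual}.

Fix a Hamel basis $(b_\alpha)$ of $Z$ and bounded representatives $(b_{\alpha,j})_j$.
For a finite sum $x=\sum c_\alpha b_\alpha$, define
\[
Vx=\Bigl[\mu_j^{-1}\Bigl(T_j\Bigl(\sum c_\alpha b_{\alpha,j}\Bigr)-\sum c_\alpha T_jb_{\alpha,j}\Bigr)\Bigr]\in Z.
\]
The sequence in brackets is bounded by the definition of $\mu_j$.
The mapping $V$ is homogeneous, and
\begin{equation}\label{eq-D}
D(x,y):=Vx-Vy-V(x-y)=\bigl[\mu_j^{-1}\bigl(T_jx_j-T_jy_j-T_j(x_j-y_j)\bigr)\bigr]
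\end{equation}
for the representatives of $x$ and $y$ given by the basis.
By \eqref{eq-limit}, the right side is unchanged if we add to $(x_j)$ or $(y_j)$ a sequence tending to zero along the ultrafilter.
So \eqref{eq-D} holds for arbitrary bounded representatives.
Choosing vectors which almost attain $\mu_j$, we see that $D\ne0$. Thus $V$ is not linear.

We obtain a contradiction by checking the hypotheses of Proposition \ref{prop-inf}.
Condition $(a)$ follows from \eqref{eq-limit}, \eqref{eq-D} and homogeneity.

For $(b)$, let $x,y\in S(Z)$ with $\|x+y\|<2-\kappa$, and let $0<|s|\le1$.
Choose unit representatives with $\|x_j+y_j\|\le2-\kappa$.
Put $p_j=T_j(x_j-y_j)$ and $e_j=T_jx_j-T_jy_j-p_j$, so that $\|e_j\|\le\mu_j$.
Given $v\in Y_j$ with $\|v\|\le|s|$, choose $k\in X_j$ for $v$ by \eqref{eq-onto}.
Then both $\|p_j+e_j+v\|$ and $\|p_j+v\|$ are equal to
\[
\|x_j-y_j+k\|+O_\kappa(\Omega_j(|s|)+\e_j),
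\]
the first by Lemma \ref{lem-perturb}$(a)$ and the second by the definition of $\Omega_j$. Hence
\[
\bigl|\,\|p_j+v+e_j\|-\|p_j+v\|\,\bigr|\le C_\kappa\mu_j(|s|+\delta_j).
\]
Let $n_j$ be the integer obtained by rounding $s/\mu_j$ towards zero.
Apply the last inequality $|n_j|$ times, with $v$ running through successive integer multiples of $e_j$. This gives
\[
\|p_j+n_je_j\|\le\|p_j\|+C_\kappa|s|(|s|+\delta_j).
\]
Since $[p_j]=x-y$ and $[n_je_j]=sD(x,y)$, condition $(b)$ follows in the limit.
\end{proof}

We write $d_{GH}$ for the Gromov--Hausdorff distance between metric spaces.

\begin{corollary}\label{cor-main}
Let $X$ and $Y$ be Banach spaces and $0<\e\le1/16$.
\begin{enumerate}[$(a)$]
\item If $T\colon S(X)\to S(Y)$ is an $\e$-isometry, $x_1,\dots,x_n\in S(X)$ and $a_1,\dots,a_n\in\R$, then
\[
\Bigl\|T\Bigl(\sum_{i=1}^na_ix_i\Bigr)-\sum_{i=1}^na_iTx_i\Bigr\|\le C\omega(\e)\log(2n)\sum_{i=1}^n|a_i|.
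\]
The same bound holds for $\bigl|\,\|\sum a_ix_i\|-\|\sum a_iTx_i\|\,\bigr|$.
\item If $d_{GH}(S(X),S(Y))<\e/2$, then $d_{GH}(\B_X,\B_Y)\le C\omega(\e)$.
\end{enumerate}
\end{corollary}
\begin{proof}
$(a)$ Add the vectors $a_ix_i$ in pairs, then add the sums in pairs, and so on.
Each of the $\lceil\log_2n\rceil$ rounds contributes an error of at most $\mu(T)\sum|a_i|$.
Also $\|T(a_ix_i)-a_iTx_i\|\le\mu(T)|a_i|$.
The last assertion holds because $T$ preserves norms.\smallskip

\noindent
$(b)$ There is a correspondence between the spheres with distortion less than $\e$, and any selection $T$ from it is an $\e$-isometry.
Its radial extension maps $\B_X$ onto an $\e$-dense subset of $\B_Y$.
By $(a)$, it changes distances in $\B_X$ by at most $C\omega(\e)$.
\end{proof}

The following example is a Mazur map with a complex exponent.
Compare the use of the Mazur map in \cite[Section 3]{KO}, and the examples for state spaces in \cite{Lo}.

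\begin{proposition}\label{prop-sharp}
Let $X$ be complex $\ell^1$, the predual of the von Neumann algebra $\ell^\infty$, and let $0<\e\le1$.
There is a bijective $\e$-isometry $T\colon S(X)\to S(X)$ with the following properties.
\begin{enumerate}[$(a)$]
\item $\mu(T)\ge\e/3$.
\item If $\e\log n\le2\pi$, then the standard unit vectors satisfy
\[
\Bigl\|T\Bigl(\frac1n\sum_{k=1}^ne_k\Bigr)-\frac1n\sum_{k=1}^nTe_k\Bigr\|\ge\frac{\e\log n}{\pi}.
\]
\item $\sup_{x\in S(X)}\|Tx-Lx\|\ge1$ for every real linear mapping $L\colon X\to X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\theta=\e/2$.
The mappings $z\mapsto z|z|^{\pm i\theta}$ of $\mathbb C$, with $0\mapsto0$, are mutually inverse and preserve the modulus.
Differentiation shows that they are $(1+\theta)$-Lipschitz.
Applying $z\mapsto z|z|^{i\theta}$ to each coordinate therefore defines a bijective $\e$-isometry $T$ of $S(X)$.

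The norm in $(b)$ equals $|n^{-i\theta}-1|=2|\sin(\frac12\theta\log n)|$ for every $n$, which proves $(b)$.
The case $n=2$ gives $\mu(T)\ge2\e(\log2)/\pi\ge\e/3$.
Finally, the norm in $(b)$ is at most twice the supremum in $(c)$, and $\sup_n|n^{-i\theta}-1|=2$.
\end{proof}

\begin{remark}
When $X$ and $Y$ are preduals of von Neumann algebras, Mori's theorem \cite[Theorem 4.3]{Mo} can replace Theorem \ref{thm-OA} throughout.
Indeed, we applied Theorem \ref{thm-OA} only to ultraproducts of the given spaces and to the bidual of such an ultraproduct.
The class of preduals is closed under both operations; for ultraproducts, see \cite{AH}.
\end{remark}

\section{Problems}\label{problems}
By Theorem \ref{thm-main} and Proposition \ref{prop-sharp}, the supremum of $\mu(T)$ over all $\e$-isometries lies between $\e/3$ and $C\omega(\e)$.
We have not been able to close the remaining gap.

\begin{problem}
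Is there a universal constant $C$ such that $\mu(T)\le C\e$ for every $\e$-isometry $T$?
\end{problem}

The factor $\omega(\e)/\e$ arises only in Proposition \ref{prop-regular}, from the term $\log(1/t)(\Omega(t^{3/2})+\e)$ in Lemma \ref{lem-double}.
If one could prove $\Omega(t)\le C(t\mu+\e)$, the rest of our argument would give an affirmative answer without change.\smallskip

The constants in Proposition \ref{prop-odd} and Theorem \ref{thm-main} come from ultraproduct arguments, so the proofs give no numerical values for them.

\begin{problem}
Find an explicit value of the constant $C$ in Theorem \ref{thm-main}.
\end{problem}

\end{document}
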